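# Reshaping spinon Fermi edges with a magnetic field gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic field gradient can push the spinon Fermi sea of a Mott insulator into unoccupied states, where time-dependent photoemission may image it. So far, this proposal has rested on mean-field theory and rings of twelve sites. Here we determine what the protocol measures in an arbitrarily long $t$-$J$ chain with $t\gg J$. We prove that for every pulse and waiting time the signal is set by a twisted string correlator of the ground state, and that the interacting dynamics modifies only the ends of the string. Together with the Luttinger-liquid description of the ground state, this gives the edge line shape in closed form. The Fermi edges stay singular although the pulse injects an extensive energy, but the sea does not move rigidly. In the Heisenberg chain, an edge carried to momentum $k_e$ behaves as $|k-k_e|^{\alpha-1}$ with $\alpha=\frac14+(1-|k_e|/\pi)^2$, up to logarithms. The mirrored edges seen in small rings do not form at any finite time. For XY exchange, we independently prove the corresponding exponents for the weights of the edge lines.

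---

**Introduction.—** A wave that runs up a beach does not keep its shape: the front steepens while the back flattens. Something similar happens to the Fermi sea of spinons, the neutral spin-1/2 excitations of a one-dimensional Mott insulator, when it is pushed across the Brillouin zone.

In equilibrium, the spinon weight in photoemission is concentrated at $|k|<\pi/2$. Schuckert, Bohrdt, Crane and Grusdt [1] proposed to reach the rest of the zone with cold atoms [2,3] by applying a magnetic field gradient pulse before the measurement. In their mean-field theory, a pulse of area $\theta$ shifts the two spinon Fermi seas rigidly by $\pm\theta/2$. Exact diagonalization of up to twelve sites showed the shifted spectral lines, but also weight oscillating between each Fermi sea and its mirror image. It is not evident what remains of this in a long chain, where the pulse deposits a finite energy per site in a strongly interacting system.

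For $t\gg J$, the equilibrium spectrum is known from the factorization of spin and charge [4–6], which has also been used for thermal spin states [7]. Photodoped chains have recently been analyzed with the spinon spectrum of the undriven magnet [8]. Studies of flux quenches and Bloch oscillations in the XXZ chain have followed the current and the energy [9,10]. To our knowledge, the line shape of a driven spinon Fermi edge has not been obtained.

In this letter, we reduce the driven problem exactly to a ground state problem, and derive the position, exponent and asymmetry of both edges for all pulses. The reduction is rigorous, as are two independent checks. For $J_z\neq0$, the edge law additionally uses the standard Luttinger-liquid expansion of ground state correlators. All derivations are given in the Supplemental Materials (SM).

**Measurement scheme.—** We consider

$$H=-t\sum_{j,\sigma}\mathcal P\big(c^\dagger_{j\sigma}c_{j+1,\sigma}+\text{h.c.}\big)\mathcal P+\sum_j h_{j,j+1},\qquad h_{ij}=J\big(S^x_iS^x_j+S^y_iS^y_j+\Delta S^z_iS^z_j\big), \tag{1}$$

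on a ring of even length $L\ge4$. Here $\mathcal P$ excludes double occupancy, $J>0$, and $0\le\Delta=J_z/J\le1$. The Heisenberg case of Ref. [1] is $\Delta=1$.

The system starts in the half-filled ground state $|\Omega\rangle$. A gradient $-B(\tau)\sum_j jS^z_j$ of arbitrary temporal shape and area $\theta=\int B\,d\tau$ acts for $0<\tau<t_B$. As in Ref. [1], it is implemented on the ring as a spin flux, with $\theta=2\pi w/L$ and integer $w$.

After the pulse, a probe centered at time $T$ removes a spin-down atom. Its real envelope $s$ satisfies $\int s^2d\tau=1$ and has duration $\Sigma$, with $\Sigma^2=\int\tau^2s^2d\tau$. The signal is

$$A_q(T,\omega)=\frac1{2\pi}\Big\|\int d\tau\,s(\tau)\,e^{-i\omega\tau}e^{iH\tau}c_{q\downarrow}e^{-iH\tau}|\psi(T)\rangle\Big\|^2 . \tag{2}$$

Its integral over $\omega$ is $1/2$.

A moving hole displaces the spins along its path. Following Refs. [4–6], we therefore define a string operator and the spinon distribution $Z\ge0$ by

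$$O_r|s_0,\dots,s_{r-1},s_r\rangle=\delta_{s_r\downarrow}|{\downarrow},s_0,\dots,s_{r-1}\rangle,$$

$$D(r,T)\equiv\langle\psi(T)|O_r|\psi(T)\rangle=(-1)^r\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,Z(k,T)\,e^{ikr}. \tag{3}$$

The factorization of spin and charge survives the drive. For every $L$, $q$ and pulse,

$$\int d\omega\,\Big|A_q(T,\omega)-\int\frac{dk}{2\pi}Z(k,T)\,p\big(\omega+2t\cos(q-k)\big)\Big|\le3\sqrt2\,J\Sigma , \tag{4}$$

where $p(\omega)=|\int s(\tau)e^{-i\omega\tau}d\tau|^2/2\pi$ is the probe line shape.

A probe with $1/t\ll\Sigma\ll1/J$ thus measures $Z$. For generic $q$, a singularity of $Z$ at $k_e$ appears with the same exponent along the branch $\omega=-2t\cos(q-k_e)$. Only the value of $J$ during the probe enters Eq. (4), so the window can be widened by lowering $J$ just before the measurement. The spin-up distribution is $Z(-k,T)$.

**From the driven state to the ground state.—** The gradient gives a phase to the spin that the hole removes, and also to every spin that the hole displaces. The latter phases produce a twisted string,

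$$W_r=O_r\exp\Big(-i\theta\sum_{j=0}^{r-1}S^z_j\Big).$$

In its interior, $W_r$ acts as a translation combined with a rotation about $z$. Both are symmetries of the dynamics in the frame rotating with the gradient, so time evolution can only affect the ends of the string. This mechanism is known for string order under on-site symmetries [11]. Here it extends to a string containing a translation, and leads to our first main result.

*For every $L$, every pulse, every $T\ge t_B$ and $0\le r<L$,*

$$D(r,T)=e^{-i\theta r/2}\,\langle\Omega|\,Y_0^\dagger\,W_r\,Y_r\,|\Omega\rangle . \tag{5}$$

*Here $Y_0$ is a unitary independent of $r$, and $Y_r$ is its translate by $r$ sites. For $1\le\ell<L/2$ there is a unitary $Y^{(\ell)}$ on the sites $[-\ell,\ell]$ with*

$$\|Y_0-Y^{(\ell)}\|\le\frac{3\,(3JT/2)^{\ell+1}}{(\ell+1)!}. \tag{6}$$

The bound depends neither on $L$ nor on the strength of the gradient. Setting $Y=1$ and replacing $W_r$ by $O_r$ would give the rigid shift of Ref. [1]. The twist in $W_r$, however, counts the magnetization of the whole interval, and its fluctuations change the decay of $D$ at long distances.

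**Shape of the shifted Fermi sea.—** The right-hand side of Eq. (5) is an equal-time ground state correlator, to which Luttinger-liquid theory applies regardless of how much energy the pulse has injected. The twisted string connects the ground state to a ring with one site fewer and boundary twist $\theta$, whose low-energy spectrum is known [12,13]. This gives our second main result.

*In the infinite chain, for any pulse and any finite $T$, the distribution $Z$ is smooth except at the two edges $k_e=\pm\pi/2-\theta/2$. With $k_e$ reduced to $[-\pi,\pi]$, its singular part is*

$$Z_{\rm sing}(k,T)\propto|k-k_e|^{\alpha-1},\qquad \alpha=\frac1{8K}+2K\Big(1-\frac{|k_e|}{\pi}\Big)^2 , \tag{7}$$

*where $K=\pi/[2(\pi-\arccos\Delta)]$ is the Luttinger parameter. The pulse shape and $T$ enter only through the amplitude.*

At $\Delta=1$, where $K=1/2$, and at integer $\alpha$, the power law is multiplied by logarithms. For $\theta=0$ we recover the equilibrium values $\alpha=1/2$ for Heisenberg and $\alpha=5/8$ for XY exchange [5,6].

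The exponent depends only on where in the zone the edge has arrived. For the Heisenberg chain and the pulse areas studied in Ref. [1], we obtain:

| $\theta$ | leading edge $k_e$ | power $\alpha-1$ | trailing edge $k_e$ | power $\alpha-1$ |
|---|---|---|---|---|
| $0$ | $-\pi/2$ | $-1/2$ | $\pi/2$ | $-1/2$ |
| $\pi/3$ | $-2\pi/3$ | $-23/36$ | $\pi/3$ | $-11/36$ |
| $2\pi/3$ | $-5\pi/6$ | $-13/18$ | $\pi/6$ | $-1/18$ |
| $\pi$ | $-\pi$ | $-3/4$ | $0$ | $+1/4$ |

The leading edge sharpens as it enters the previously unoccupied region. The divergence is strongest at the zone boundary, the momentum that the protocol was designed to reach. The trailing edge flattens, and stops diverging at $\theta=(\sqrt3-1)\pi$.

Singular weight also appears ahead of the leading edge. For $\Delta=1$ and $0\le\theta\le\pi$, the ratio of the amplitudes outside and inside the shifted sea is

$$\frac{Z_{\rm out}}{Z_{\rm in}}=\frac{\sin[\theta^2/8\pi]}{\sin[(2\pi-\theta)^2/8\pi]} . \tag{8}$$

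The one-sided equilibrium edge therefore turns into a symmetric peak at $\theta=\pi$.

**Exact checks.—** Two results require no field theory. The first concerns $\Delta=0$, where the problem is solvable for every pulse and $Z$ is independent of $T\geq t_B$. On a ring, each edge carries a line with a weight $z$ given by an explicit product. We prove that

$$a_1L^{-\alpha}\le z\le a_2L^{-\alpha},\qquad \alpha=\tfrac18+2\big(1-|k_e|/\pi\big)^2, \tag{9}$$

with absolute constants $a_1,a_2>0$. This is the finite-size form of Eq. (7) at $K=1$, for both edges and all $\theta$. For $\alpha<1$, the line exceeds the average weight per momentum by a factor of order $L^{1-\alpha}$.

The second concerns the infinite Heisenberg chain directly after a sudden pulse. Normalizing $Z$ to one, we find

$$\overline{e^{ik}}=\tfrac13\big[(4\ln2-1)\,e^{-i\theta}-2(1-\ln2)\big]. \tag{10}$$

A rigid shift would instead give $(2\ln2-1)e^{-i\theta/2}$. At $\theta=\pi$, Eq. (10) forces a fraction of at least $(1+2\ln2)/3>0.79$ of the weight to lie at $|k|>\pi/2$, compared with one half for a rigid shift.

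**Time dependence.—** All dependence of an edge on $T$ is contained in one amplitude, which is linear in $Y_0$. For a given pulse and $T$, this amplitude is an entire function of $J$, and it can vanish only at isolated couplings. Smooth weight may be redistributed in time. However, unless $\theta$ is a multiple of $\pi$, no singularity develops at the mirrored momenta $\pm\pi/2+\theta/2$.

On a ring, Eq. (6) ceases to localize $Y_0$ once $JT$ is of order $L$, which is the regime of the oscillations in Ref. [1]. These obey an exact selection rule. At $\Delta=1$, the part of $Z$ that is odd in $k$ oscillates only at differences between levels of total spin $S$ and $S\pm1$. Unless such levels are degenerate, an edge and its mirror image have the same long-time average weight.

At fixed $w$, a leading-logarithm estimate gives $w$ beat frequencies,

$$\omega_S\simeq\frac{\pi^2JS}{L\ln L},\qquad S=1,\dots,w. \tag{11}$$

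For $w=2$ and $L=10$ these are $0.43J$ and $0.86J$. This matches the number and rough size of the two frequencies, $0.25J$ and $0.64J$, fitted in Ref. [1]. The beats slow down without bound as the ring grows.

**Summary and outlook.—** We have reduced the gradient protocol in the $t$-$J$ chain with $t\gg J$ to a ground state correlator, uniformly in system size and for arbitrary pulses. The shifted Fermi surface survives in the thermodynamic limit, with exponents that are tuned continuously by the pulse area. The two edges also provide a measurement of $K$, since their exponents differ by $2K\theta/\pi$ for $0\le\theta\le\pi$.

Several questions remain open. For $\Delta\ne0$, Eq. (7) is a field-theoretic result and not a mathematical theorem. We have not determined how fast the edge amplitudes decay at $JT\gg1$, nor the structure of the spectrum on frequency scales below $J$. Our argument is one-dimensional and does not address Fermi arcs. It uses only locality, translation invariance and conservation of $S^z$, which makes frustrated chains a natural next step.

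---

# Supplemental Materials

## S1. Reading out the spinon distribution

We label the sites $0,\dots,L-1$, and identify $-j$ with $L-j$. Let $R=\langle\downarrow|_0$ remove site $0$ from a spin state. Let $C_L$ and $C$ be the cyclic right shifts of $L$ spins and of the remaining $L-1$ spins. Throughout, $\|h_{ij}\|\le\eta\equiv3J/4$.

The state $\psi=\psi(T)$ has $S^z_{\rm tot}=0$ and satisfies $C_L\psi=\lambda_\psi\psi$ (see S2). In particular, $\|R\psi\|^2=1/2$.

### Frame of the hole

Order the fermion operators by site, and let $F$ be the fermionic translation. On half-filled states $F=-C_L$, because $L$ is even. Write $|0;\chi\rangle$ for a hole at site $0$ with spin state $\chi$ on the other sites, and set

$$|p,\chi\rangle=L^{-1/2}\sum_je^{ipj}F^j|0;\chi\rangle .$$

With $c_{q\downarrow}=L^{-1/2}\sum_je^{-iqj}c_{j\downarrow}$, we have $c_{q\downarrow}\psi=|p,R\psi\rangle$, where $e^{ip}=-e^{-iq}/\lambda_\psi$.

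Hopping from site $1$ to site $0$ maps $|0;\chi\rangle$ to $-tF|0;C^{-1}\chi\rangle$. The fermionic sign of this step is $(-1)^{L-2}=1$. The Hamiltonian therefore acts on $\chi$ as

$$H(q)=H_t+H_{\rm ring}-h_{L-1,1},\qquad H_t=t\big(e^{-iq}X+\text{h.c.}\big),\qquad X=C/\lambda_\psi . \tag{S1}$$

Here $H_{\rm ring}$ is the periodic exchange Hamiltonian on $L-1$ sites, and it commutes with $H_t$.

We define $Z(k,T)\,dk/2\pi$ as the spectral measure of $-X=e^{ik}$ in the vector $R\psi$. Then $H_t=-2t\cos(q-k)$. Acting on a basis state shows that $R^\dagger C^rR\,C_L^{-r}=O_r$ for $0\le r<L$. Hence $\langle R\psi|X^r|R\psi\rangle=D(r,T)$, which is Eq. (3).

### Error bound

Let $H_J$ be the exchange Hamiltonian on $L$ sites, and compare

$$\Phi(\tau)=e^{iH(q)\tau}Re^{-iH_J\tau}\psi\qquad\text{with}\qquad\Phi_0(\tau)=e^{iH_t\tau}R\psi .$$

By Duhamel's formula, dropping $h_{L-1,1}$ from $H(q)$ costs at most $\eta|\tau|$. The operator $H_{\rm ring}R-RH_J$ contains three bonds, so

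$$\|e^{iH_{\rm ring}\tau}Re^{-iH_J\tau}-R\|\le3\eta|\tau| .$$

Together, $\|\Phi-\Phi_0\|\le4\eta|\tau|=3J|\tau|$.

The two spectra in Eq. (4) are the squared norms of the Fourier transforms of $s\Phi$ and $s\Phi_0$. Each of these functions has $L^2$ norm $1/\sqrt2$. By the Plancherel and Cauchy–Schwarz relations, the integrated difference of the spectra is at most

$$\big(\|s\Phi\|_2+\|s\Phi_0\|_2\big)\,\|s(\Phi-\Phi_0)\|_2\le3\sqrt2\,J\Sigma .$$

This proves Eq. (4).

## S2. Moving the dynamics to the ends of the string

### Rotating frame

Let $U_\varphi=\exp(i\varphi\sum_jjS^z_j)$ and $\varphi(\tau)=\int_0^\tau B$. As in Ref. [1], for $T\ge t_B$ we have

$$\psi(T)=U_\theta V(T)\,\Omega ,$$

where $V$ is generated by the translation-invariant Hamiltonian

$$H^\varphi=\sum_jh^{\varphi}_{j,j+1},\qquad h^\varphi_{ij}=\tfrac J2\big(e^{i\varphi}S^+_iS^-_j+\text{h.c.}\big)+J\Delta S^z_iS^z_j .$$

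The ground state has $S^z_{\rm tot}=0$ and $C_L\Omega=\lambda\Omega$, with $\lambda=(-1)^{L/2}$.

Under $C_L$, the sum $\sum_jjS^z_j$ changes by $S^z_{\rm tot}-LS^z_{L-1}$. Since $e^{i\theta LS^z_{L-1}}=(-1)^w$, it follows that $\lambda_\psi=(-1)^w\lambda$.

On the short ring, the total magnetization is $+1/2$, and under $C$ the same sum changes by $\frac12-(L-1)S^z_{L-1}$. Since $U_\theta$ acts trivially on site $0$, we obtain

$$U_\theta^\dagger XU_\theta=X_\theta\equiv e^{-i\theta/2}C_\theta/\lambda,\qquad C_\theta=C\,e^{-i\theta S^z_{L-1}} . \tag{S2}$$

Thus $Z$ is the spectral measure of $-X_\theta$ in the vector $RV\Omega$. The operator $C_\theta$ is the usual translation of a twisted ring [12,14].

### Proof of Eq. (5)

On the sites $1,\dots,L-1$, define

$$H'^{\varphi}=\sum_{j=1}^{L-2}h^\varphi_{j,j+1}+h',\qquad h'=e^{-i\theta S^z_1}\,h^\varphi_{L-1,1}\,e^{i\theta S^z_1}.$$

Conjugation by $C_\theta$ permutes these bonds cyclically:

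- It sends $h^\varphi_{j,j+1}$ to $h^\varphi_{j+1,j+2}$ for $j\le L-3$.
- It sends $h^\varphi_{L-2,L-1}$ to $h'$.
- It sends $h'$ to $h^\varphi_{1,2}$, because a bond commutes with the sum of its two $S^z$ operators.

Hence the evolution $V'(T)$ generated by $H'^{\varphi(\tau)}$ commutes with $X_\theta$.

Let $V'$ act trivially on site $0$, and define

$$Y_0=V'(T)^\dagger V(T). \tag{S3}$$

Then $RV\Omega=V'RY_0\Omega$. Therefore $Z$ is the spectral measure of $-X_\theta$ in the vector $RY_0\Omega$.

In $C_\theta^r$, each of the $r$ spins carried from the last site to the first acquires its phase once. Thus $R^\dagger C_\theta^rR\,C_L^{-r}=W_r$, and

$$D(r,T)=e^{-i\theta r/2}\langle\Omega|Y_0^\dagger R^\dagger C_\theta^rRY_0C_L^{-r}|\Omega\rangle=e^{-i\theta r/2}\langle\Omega|Y_0^\dagger W_rY_r|\Omega\rangle,$$

with $Y_r=C_L^rY_0C_L^{-r}$.

### Proof of Eq. (6)

The difference $M=H^\varphi-H'^\varphi$ is supported on $\{-1,0,1\}$, and $\|M\|\le3\eta$. From Eq. (S3),

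$$\partial_\tau Y_0=-iY_0G,\qquad G=V^\dagger MV .$$

Define $V_\ell$, $V'_\ell$, $G_\ell$ and $Y^{(\ell)}=V_\ell'^{-1}V_\ell$ by keeping only the bonds inside $[-\ell,\ell]$.

We use the Lieb–Robinson iteration [15]. Let $f_n(u)$ be the supremum of $\|[Q,\tilde M]\|$, where $\tilde M$ is $M$ evolved with the truncated dynamics over any interval of length $u$, and $Q$ is a unit-norm operator on sites to the right of $n-1$. Clearly $f_1\le6\eta$.

For $n\ge2$, the commutator would vanish without the bond $(n-1,n)$. Restoring this bond by Duhamel's formula gives

$$f_n(u)\le2\eta\int_0^uf_{n-1}(u')\,du',\qquad\text{so}\qquad f_n(u)\le6\eta\,\frac{(2\eta u)^{n-1}}{(n-1)!}.$$

The same estimate holds on the left. Restoring the two bonds that leave $[-\ell,\ell]$ then yields

$$\|G-G_\ell\|\le2\eta\int_0^\tau f_\ell(u)\,du\le6\eta\,\frac{(2\eta\tau)^\ell}{\ell!}.$$

Finally, $\|Y_0-Y^{(\ell)}\|\le\int_0^T\|G-G_\ell\|\,d\tau$, which is Eq. (6).

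### Analyticity in the coupling

Take $L\to\infty$, and fix $B(\tau)$, $T$ and $\Delta$. Each $Y^{(\ell)}$ is entire in $J$, equals $1$ at $J=0$, and obeys $\|Y^{(\ell)}\|\le e^{3|J|T\ell}$.

For real $J$, Eq. (6) makes $Y^{(\ell+1)}-Y^{(\ell)}$ factorially small. Apply the two-constants theorem to the upper and lower half-discs of radius $2\rho$. It bounds the norm on $|J|\le\rho$ by a fixed positive power of this factorially small quantity, times an exponential in $\ell$. Consequently, for every $\kappa$,

$$\sum_\ell e^{\kappa\ell}\,\|Y^{(\ell+1)}-Y^{(\ell)}\|<\infty , \tag{S4}$$

uniformly on compact sets of complex $J$. This is the analogue of Araki's analyticity of one-dimensional dynamics [16].

## S3. Edge exponents

### Spectrum of the twisted ring

The vector $RY_0\Omega$ belongs to a ring with $L-1$ sites, magnetization $n=1/2$ and twist $\theta$. We use the known finite-size spectrum of the XXZ Hamiltonian on this ring [12,13]. It consists of conformal towers with dimensions $n^2/4K+Km^2$ and conformal spins $nm$, where

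$$m\in\frac{\theta}{2\pi}+\frac12+\mathbb Z .$$

Twice the two chiral weights, and their sum, are

$$\gamma_\pm=\Big(\frac1{4\sqrt K}\pm\sqrt K\,m\Big)^2,\qquad\alpha_m=\gamma_++\gamma_-=\frac1{8K}+2Km^2 . \tag{S5}$$

On the lowest state of tower $m$, we have $-X_\theta=e^{ik}$ with

$$k=k_m-\frac{\pi m}{L-1},\qquad k_m=\pi(1-m). \tag{S6}$$

We derive Eq. (S6) for $\Delta=0$ in S4. The eigenvalues of $X_\theta$ are quantized, so they do not change with $\Delta$. The last term in Eq. (S6) is $-2\pi/(L-1)$ times the conformal spin. It shows that excitations of the chirality $\gamma_+$ lower $k$.

### Field-theoretic input

Let $Q$ and $Q'$ be local operators that conserve $S^z$. Expanding $RQ$ and $RQ'$ in the fields of the twisted sector [17] gives, for $r\to\infty$,

$$(-1)^re^{-i\theta r/2}\langle\Omega|Q_0'^\dagger W_rQ_r|\Omega\rangle\simeq\sum_me^{ik_mr}\left[\frac{b_m(Q')^*\,b_m(Q)}{(ir)^{\gamma_+}(-ir)^{\gamma_-}}+\dots\right]. \tag{S7}$$

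The $b_m$ are linear functionals, and the dots denote faster-decaying terms without further oscillation.

We make the usual assumptions about this expansion. Its coefficients and remainders are bounded by the operator norms times a factor at most exponential in the size of the supports. The leading amplitudes $b_m(1)$, which no symmetry forbids, are nonzero. Equation (S7) with these assumptions concerns only the ground state, and it is the only non-rigorous input to Eqs. (7) and (8).

### Line shape

Write $Y_0=Y^{(1)}+\sum_{\ell\ge1}(Y^{(\ell+1)}-Y^{(\ell)})$. By Eq. (S4), we may apply Eq. (S7) term by term in Eq. (5). The result is the same expansion for $(-1)^rD(r,T)$, with leading coefficients $|b_m(Y_0)|^2$.

Equation (S4) also shows that $b_m(Y_0)$ is entire in $J$. It equals $b_m(1)\ne0$ at $J=0$, so its zeros are isolated.

Modulo $2\pi$, the $k_m$ take only the two values $\pm\pi/2-\theta/2$. Hence $Z$ is smooth elsewhere. Towers whose labels differ by $2$ share an edge, and the one with the smallest $|m|$ dominates. For it, $|m|=1-|k_e|/\pi$, so Eq. (S5) gives the exponent in Eq. (7).

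For non-integer $\alpha_m$, the Fourier transform of the leading term is

$$Z_{\rm sing}(k_m+\delta)=2\,\Gamma(1-\alpha_m)\,|b_m(Y_0)|^2\,|\delta|^{\alpha_m-1}\times\begin{cases}\sin\pi\gamma_+,&\delta<0,\\ \sin\pi\gamma_-,&\delta>0.\end{cases} \tag{S8}$$

At the leading edge, $m=\theta/2\pi-1/2$, and $\delta<0$ lies outside the sea. For $K=1/2$ we have $\gamma_+=\theta^2/8\pi^2$ and $\gamma_-=(2\pi-\theta)^2/8\pi^2$. This gives Eq. (8).

At $\Delta=1$, the marginal interaction shifts the dimension at scale $r$ by $(m^2-n^2)/(4\ln r)$ for $|m|<1$ [18]. It multiplies the leading term in Eq. (S7) by $(\ln r)^{(1-4m^2)/8}$, which affects neither the power nor the asymptotic ratio in Eq. (8).

## S4. Exact line weights without $J_z$

We use the Cauchy determinant method of Anderson [19], which was applied to the factorized wave function in Ref. [6].

### Product formula

Let $\Delta=0$, $N=L/2$ and $\bar a=(N+1)/2$, and treat the up spins as Jordan–Wigner fermions. The ground state is the Slater determinant with momenta

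$$\kappa_a=\pi+\frac{2\pi(a-\bar a)}L,\qquad a=1,\dots,N .$$

It is an eigenstate of every $H^\varphi$, so $V\Omega$ equals $\Omega$ up to a phase.

Let $|m\rangle$ be the Slater determinant on the short ring with momenta

$$p_b=\pi+\frac{2\pi(b-\bar a+m)}{L-1},\qquad b=1,\dots,N .$$

For $m\in\theta/2\pi+\frac12+\mathbb Z$, these obey $e^{ip_b(L-1)}=(-1)^{N-1}e^{i\theta}$. Hence

$$C_\theta|m\rangle=e^{i\theta/2}e^{-i\sum_bp_b}|m\rangle,\qquad\sum_bp_b=N\pi+\frac{\pi mL}{L-1},$$

which proves Eq. (S6).

The state $|m\rangle$ contributes to $Z\,dk/2\pi$ a line of weight $z=|\langle m|R|\Omega\rangle|^2$. We consider $|m|\le1$, which covers the dominant tower at both edges. By the Cauchy–Binet formula,

$$z=\Big|\det_{a,b}\frac{\sum_{x=1}^{L-1}e^{i(\kappa_a-p_b)x}}{\sqrt{L(L-1)}}\Big|^2 .$$

Set $u=\pi/(L-1)$ and $\nu_a=-m-(a-\bar a)/L$, so that $(\kappa_a-p_b)/2=u(a-b+\nu_a)$. Up to row and column phases, the geometric sum equals $\sin(\pi\nu_a)/\sin[(\kappa_a-p_b)/2]$. Cauchy's identity then gives, with $d=a-b$,

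$$z=\prod_a\frac{\sin^2\pi\nu_a}{L(L-1)\sin^2u\nu_a}\;\prod_{a>b}\left[\frac{\sin(ud)\,\sin u(d+\nu_a-\nu_b)}{\sin u(d+\nu_a)\,\sin u(d-\nu_b)}\right]^2 . \tag{S9}$$

Removable singularities are understood by continuity in $m$.

### Asymptotics

All error terms below are uniform in $|m|\le1$. The arguments of the sines containing $u$ have modulus at most $3\pi/4$, where $\ln(\sin y/y)$ is smooth. Replacing these sines by their arguments changes the logarithm of each bracket by a mixed second difference, which is $O(u^2)$. Each diagonal factor also changes by $O(u^2)$. The total change in $\ln z$ is therefore $O(1)$.

Next use $d+\nu_a-\nu_b=d(1-1/L)$. With $a'=N+1-a$, the remaining products are

$$\prod_{d=1}^{a-1}\frac d{d+\nu_a}=\frac{\Gamma(a)\Gamma(1+\nu_a)}{\Gamma(a+\nu_a)},\qquad\prod_{d=1}^{a'-1}\frac d{d-\nu_a}=\frac{\Gamma(a')\Gamma(1-\nu_a)}{\Gamma(a'-\nu_a)} .$$

The identity $\Gamma(1+\nu)\Gamma(1-\nu)\sin(\pi\nu)=\pi\nu$ cancels the diagonal sines. We are left with

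$$\ln z=N^2\ln(1-1/L)-2\Lambda+O(1),\qquad\Lambda=\sum_a\ln\frac{\Gamma(a+\nu_a)\,\Gamma(a'-\nu_a)}{\Gamma(a)\,\Gamma(a')} .$$

All arguments of these Gamma functions are at least $1/8$. We may therefore use

$$\ln\frac{\Gamma(a+\nu)}{\Gamma(a)}=\nu\ln a+\frac{\nu(\nu-1)}{2a}+O(a^{-2}).$$

In the logarithmic terms, the part proportional to $m$ cancels under $a\leftrightarrow a'$. The Euler–Maclaurin formula gives

$$\sum_a\nu_a\ln\frac a{a'}=-\frac1N\sum_a(a-\bar a)\ln a=-\frac N4+\frac14\ln N+O(1).$$

For the next terms, note that $\nu_a=\frac14-m+O(a/L)$ and also $\nu_a=-\frac14-m+O(a'/L)$. Thus

$$\sum_a\left[\frac{\nu_a(\nu_a-1)}{2a}+\frac{\nu_a(\nu_a+1)}{2a'}\right]=\Big(m^2+\frac1{16}-\frac14\Big)\ln N+O(1).$$

Adding the two sums, $\Lambda=-N/4+(m^2+\frac1{16})\ln N+O(1)$. Since $N^2\ln(1-1/L)=-N/2+O(1)$, the extensive terms cancel, and

$$\ln z=-\big(2m^2+\tfrac18\big)\ln L+O(1).$$

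This proves Eq. (9).

## S5. Additional results for the Heisenberg chain

### First moment

We have $O_1=n_{0\downarrow}n_{1\downarrow}+S_0^-S_1^+$, and conjugation by $U_\theta$ multiplies the second term by $e^{-i\theta}$. In the singlet ground state, let $g=\langle S_0^zS_1^z\rangle$, so that $\langle S_0^-S_1^+\rangle=2g$. After a sudden pulse,

$$D(1)=\tfrac14+g+2g\,e^{-i\theta}.$$

Hulthén's ground state energy [20] gives $g=(\frac14-\ln2)/3$ in the infinite chain. Inserting this into $\overline{e^{ik}}=-2D(1)$ yields Eq. (10).

The indicator function of $|k|>\pi/2$ is bounded below by $-\cos k$. Averaging this inequality at $\theta=\pi$ gives the fraction quoted in the main text.

### Oscillations on a ring

The driven state is invariant, up to a phase, under a reflection combined with a spin flip. This operation exchanges the spin-down string with the adjoint of the spin-up string, up to a translation. Hence $Z_\uparrow(k)=Z_\downarrow(-k)$.

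The difference between the two strings is $2S^z_0$ times a permutation, so it is the $z$ component of a vector operator. By the Wigner–Eckart theorem, it connects states with $S^z_{\rm tot}=0$ only if their total spins differ by exactly one. This proves the selection rule.

Equation (11) is a low-energy estimate. At fixed $w$ and large $L$, the twisted ground state has left- and right-moving spins $S_L=S_R=w/2$ with opposite maximal projections. It is therefore a superposition of total spins $S=0,\dots,w$. The marginal interaction splits these levels by $-(2\pi v/L)\,\mathbf S_L\!\cdot\!\mathbf S_R/\ln L$, where $v=\pi J/2$ [18]. The spacing between the levels $S-1$ and $S$ is Eq. (11).
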